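# Superlinear almost-orthogonal and almost-equidistant sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenfeld proved that if among any three of $n$ lines through the origin of $\mathbb R^d$ some two are orthogonal, then $n\le 2d$. We show that no linear bound holds once "three" is replaced by "four": $n$ can be $d^{1+c}$ for an absolute $c>0$. For $k$ in place of three we construct $d^{\Omega(\sqrt{k/\log k})}$ lines, improving the bound $d^{\Omega(\log k/\log\log k)}$ of Alon and Szegedy. Both results carry over to unit distances. We also construct $(4-o(1))d$ points in $\mathbb R^d$ among any three of which some two are at unit distance. The previous record was $2d+4$.

## 1. Introduction

Let $\alpha(d,k)$ be the largest number of lines through the origin of $\mathbb R^d$ such that any $k+1$ of them include an orthogonal pair. Let $f(d,k)$ be the largest number of points in $\mathbb R^d$ such that any $k+1$ of them include a pair at distance $1$. Choosing a vector of length $1/\sqrt2$ on each line shows that
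$$f(d,k)\ge \alpha(d,k).$$
The problem of estimating $\alpha(d,k)$ is due to Erdős. The sets counted by $f(d,2)$ are called *almost equidistant*.

### Previous results

Taking $k$ orthonormal bases gives $\alpha(d,k)\ge kd$ for $d\ge2$, and Erdős asked whether this is optimal. Rosenfeld [16] proved that it is for $k=2$. Füredi and Stanley [7] showed that $\alpha(4,5)\ge24$. Alon and Szegedy [2] proved that, for a small constant $\delta>0$ and large $k$,
$$\alpha(d,k)\ge d^{\,\delta\log k/\log\log k}.$$
Balla [4] proved a bipartite version with the same exponent. These bounds are superlinear only when $k$ is large.

The best upper bound is $\alpha(d,k)=O_k(d^{(k+1)/3})$, due to Balla, Letzter and Sudakov [5]. Haviv, Mattheus, Milojević and Wigderson [8] nearly determined the exponent in positive characteristic, and asked for the gap over $\mathbb R$ to be narrowed.

For almost-equidistant sets, the best general bounds were
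$$2d+4\le f(d,2)=O(d^{4/3})\qquad(d\ge3).$$
The lower bound is due to Balko, Pór, Scheucher, Swanepoel and Valtr [3], and the upper bound to Kupavskii, Mustafa and Swanepoel [10]. Polyanskii [15] conjectured that $f(d,2)=O(d)$.

### New results

The first theorem determines for which $k$ the answer to Erdős's question is linear in $d$.

**Theorem 1.** *For all sufficiently large $d$,*
$$f(d,3)\ge\alpha(d,3)\ge d^{\,1+10^{-6}}.$$
*Hence $\alpha(d,k)=O_k(d)$ if and only if $k\le2$, and $f(d,k)$ is superlinear for every $k\ge3$.*

The second raises the Alon–Szegedy exponent from sublogarithmic in $k$ to a power of $k$. It holds in the stronger bipartite form.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. For all $k\ge2$ and $d\ge k^{17}$, there is a set of at least $d^{\,c\sqrt{k/\log k}}$ lines through the origin of $\mathbb R^d$ such that, for any two $k$-element subsets $X,Y$, not necessarily disjoint, some line of $X$ is orthogonal to some line of $Y$. In particular,*
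$$f(d,k)\ge\alpha(d,k)\ge d^{\,c\sqrt{k/\log k}}.$$

This has a consequence for the Lovász $\vartheta$-function. If an $n$-vertex graph has no independent set of size $k$, then $\vartheta=O(n^{1-2/k})$ by a theorem of Alon and Kahale [1]. Feige [6] constructed such graphs with $\vartheta=\Omega(n^{1-O(1/\log k)})$; see [5].

**Corollary 3.** *There is an absolute constant $C$ such that, for every $k\ge3$ and all sufficiently large $n$, some $n$-vertex graph has no independent set of size $k$ and satisfies $\vartheta\ge\frac12 n^{1-C\sqrt{(\log k)/k}}$.*

For the three-point problem, we show that Rosenfeld's bound fails for unit distances by a factor of asymptotically at least $2$.

**Theorem 4.** *If a Hadamard matrix of order $m$ exists, then $f(m+1,2)\ge4m$. Consequently $f(d,2)\ge(4-o(1))d$.*

For comparison we also record an upper bound for every $k$. Its proof combines the known methods of [1, 5, 10, 15].

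**Proposition 5.** *For every $k\ge1$, $f(d,k)=O_k(d^{(k+2)/3})$.*

We do not settle the conjecture $f(d,2)=O(d)$, and we do not improve the exponent $4/3$. By Theorem 1, $k=2$ is now the only case in which the linearity of $f(d,k)$ is undecided.

Theorems 1 and 2 use random tensor products, as in [2, 6], through the identity
$$\langle u_1\otimes\dots\otimes u_N,\;v_1\otimes\dots\otimes v_N\rangle=\prod_{t=1}^N\langle u_t,v_t\rangle. \tag{1}$$
Logarithms are natural, and $[n]=\{1,\dots,n\}$.

## 2. Proof of Theorem 1

We first find three orthonormal bases and one vector $z$ such that $z$, together with any one vector from each basis, contains an orthogonal pair. In a high tensor power, almost every product vector will have $z$ as a factor in enough positions to inherit this property.

**Lemma 6.** *There are orthonormal bases $B_1,B_2,B_3$ of $\mathbb R^{150}$ and a unit vector $z$ such that, for every choice of $b_i\in B_i$, two of the vectors $z,b_1,b_2,b_3$ are orthogonal.*

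In quantum foundations such a configuration is called a three-context GHZ-type paradox. The first one was found by Liu et al. [12]. We give an example that is quick to verify.

*Proof.* The Hoffman–Singleton graph [9] is a triangle-free $7$-regular graph on $50$ vertices. Its adjacency matrix $A$ has eigenvalues $7,2,-3$. With $J_3$ the all-ones matrix of order $3$, put
$$G=I_{150}+\tfrac17\,A\otimes(J_3-I_3).$$
The eigenvalues of $G$ are $1+\lambda\mu/7$ with $\lambda\in\{7,2,-3\}$ and $\mu\in\{2,-1\}$, and all of these are nonnegative. So $G$ is the Gram matrix of unit vectors $u_{v,i}\in\mathbb R^{150}$, where $v$ is a vertex and $i\in[3]$.

For fixed $i$, the vectors $u_{v,i}$ are orthonormal. For $i\ne j$ we have $\langle u_{v,i},u_{w,j}\rangle=A_{vw}/7$. The unit vectors $z_i=50^{-1/2}\sum_v u_{v,i}$ therefore satisfy
$$\langle z_i,z_j\rangle=\frac1{50}\cdot\frac{50\cdot7}{7}=1\qquad(i\ne j).$$
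So they are all equal to one vector $z$.

Extend $\{u_{v,i}\}_v$ to an orthonormal basis $B_i$. The added vectors are orthogonal to $z$. If $z,b_1,b_2,b_3$ were pairwise non-orthogonal, we would therefore have $b_i=u_{v_i,i}$ with $v_1,v_2,v_3$ pairwise adjacent. This is impossible in a triangle-free graph. ∎

*Proof of Theorem 1.* Put $D=150$, and let $B_0$ be an orthonormal basis of $\mathbb R^D$ containing $z$. For $0\le i\le3$, write $B_i=\{b_{i,1},\dots,b_{i,D}\}$, with $b_{0,1}=z$. For large $N$, set
$$p=\frac1{4^4D}=\frac1{38400},\qquad K=\left\lfloor\tfrac12e^{pN/3}\right\rfloor .$$

Choose words $w_1,\dots,w_K\in\{0,1,2,3\}^N$ independently and uniformly at random. For $a\in[K]$ and $x\in[D]^N$, define
$$v(a,x)=\bigotimes_{t=1}^N b_{w_a(t),\,x(t)}\in\mathbb R^{D^N}.$$
For fixed $a$, these vectors form an orthonormal basis.

Call $(a,x)$ *good* if, for every ordered triple of distinct $a_1,a_2,a_3\in[K]\setminus\{a\}$, there is a position $t$ with
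$$x(t)=1\quad\text{and}\quad\bigl(w_a(t),w_{a_1}(t),w_{a_2}(t),w_{a_3}(t)\bigr)=(0,1,2,3). \tag{2}$$

*At least half of the pairs can be made good.* Fix distinct $a,a_1,a_2,a_3$, and choose $x$ uniformly at random as well. Then (2) holds with probability $p$ at each position, independently over the positions. So the expected proportion of pairs that are not good is at most $K^3e^{-pN}\le1/8$. Fix words for which at least $KD^N/2$ pairs are good.

*Any four good pairs give two orthogonal vectors.* Let $(a,x)$, $(a_1,x_1)$, $(a_2,x_2)$, $(a_3,x_3)$ be distinct good pairs. If two of them have the same first coordinate, their vectors are distinct members of one orthonormal basis. Otherwise, take $t$ as in (2). The $t$-th tensor factors of the four vectors are $z$ and one member of each of $B_1,B_2,B_3$. Two of these factors are orthogonal by Lemma 6. By (1), the corresponding tensor products are orthogonal.

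In particular, each line is spanned by the vectors of at most three good pairs. Hence
$$\alpha(D^N,3)\ge KD^N/6=\Omega\bigl((D^N)^{1+\eta}\bigr),\qquad \eta=\frac{p}{3\log150}>1.7\cdot10^{-6}.$$
Taking $N=\lfloor\log_D d\rfloor$ gives $\alpha(d,3)=\Omega(d^{1+\eta})$, which proves the stated bound. The last sentence of the theorem follows from monotonicity in $k$ and Rosenfeld's theorem. ∎

## 3. Proofs of Theorem 2 and Corollary 3

We use very sparse random vectors with entries $0,\pm1$. The inner product of two of them splits into two parts. Coordinates used by only these two vectors contribute a fluctuation of size about $s$, and these fluctuations are independent for different pairs. Coordinates used by three or more vectors contribute a shift. The fluctuation cancels any shift of size at most $s$ with probability $\Omega(1/s)$, and it is very unlikely that many pairs have a larger shift.

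**Lemma 7.** *There is an absolute constant $\gamma>0$ such that the following holds for all sufficiently large $m$. Put*
$$s=\left\lfloor\sqrt{m/\log m}\right\rfloor,\qquad D=s^2m^{16}\le m^{17}.$$
*There is a probability distribution $\nu$ on $\mathbb R^D\setminus\{0\}$ such that independent samples $x_1,\dots,x_m,y_1,\dots,y_m$ from $\nu$ satisfy*
$$\Pr\bigl[\langle x_i,y_j\rangle\ne0\text{ for all }i,j\in[m]\bigr]\le D^{-2\gamma sm}.$$

*Proof.* Put $\varepsilon=m^{-8}$, so that $D\varepsilon^2=s^2$. Let $\nu_0$ be the law of a vector in $\mathbb R^D$ with independent entries, equal to $1,-1,0$ with probabilities $\varepsilon/2,\varepsilon/2,1-\varepsilon$. Let $\nu$ be $\nu_0$ conditioned on the vector being nonzero. That event has probability at least $1/2$, so we may work with $\nu_0$ at the cost of a factor $4^m$.

Write the $2m$ vectors as the rows of a matrix. Its $D$ columns are independent and identically distributed. Let $\mathcal B$ be the event that $\langle x_i,y_j\rangle\ne0$ for all $i,j$.

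**Step 1: Poissonization.** Let the number of columns instead be Poisson with mean $D$. By Stirling's formula it equals $D$ with probability at least $1/(3\sqrt D)$. So the probability of $\mathcal B$ with exactly $D$ columns is at most $3\sqrt D$ times its probability in the Poisson model.

We work in the Poisson model in Steps 2 and 3. There, the numbers of columns equal to the various elements of $\{0,\pm1\}^{2m}$ are independent Poisson variables.

**Step 2: heavy columns.** Call a column *heavy* if it has at least three nonzero entries. Let $W$ be the total number of nonzero entries in heavy columns.

The number of columns with exactly $r$ nonzero entries is Poisson with mean $\mu_r\le D(2m\varepsilon)^r/r!$. Since $2m^2\varepsilon\le1$,
$$\log\mathbb E\,m^W=\sum_{r\ge3}\mu_r(m^r-1)\le D\sum_{r\ge3}\frac{(2m^2\varepsilon)^r}{r!}\le D(2m^2\varepsilon)^3=\frac{8s^2}{m^2}\le1.$$
Markov's inequality gives
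$$\Pr[W\ge sm/2]\le e\,m^{-sm/2}. \tag{3}$$

**Step 3: cancellation.** Condition on the multiset of heavy columns, and suppose that $W<sm/2$. Then there is a set $I\subseteq[m]$ with $|I|\ge m/2$ such that each row $x_i$ with $i\in I$ has at most $s$ nonzero entries in heavy columns. For $i\in I$ and $j\in[m]$, write
$$\langle x_i,y_j\rangle=g_{ij}+S_{ij}.$$
Here $g_{ij}$ is the contribution of the heavy columns. It is now a fixed integer with $|g_{ij}|\le s$. The term $S_{ij}$ is the contribution of the columns whose support is exactly the two rows $x_i,y_j$.

Different pairs $(i,j)$ involve disjoint sets of column types. Hence the $S_{ij}$ are mutually independent, and they are independent of the heavy columns. Each is distributed as $P-P'$, where $P,P'$ are independent Poisson variables with mean
$$\mu=\tfrac12D\varepsilon^2(1-\varepsilon)^{2m-2}\in[s^2/4,\;s^2/2].$$

By Stirling's formula, as $\mu\to\infty$,
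$$\Pr[P=a]=(1+o(1))\,(2\pi\mu)^{-1/2}e^{-(a-\mu)^2/(2\mu)}$$
uniformly over integers $a$ with $|a-\mu|\le4\sqrt\mu$. So $\Pr[P=a]\ge c_1/s$ whenever $|a-\mu|\le2s$, where $c_1\in(0,1)$ is absolute. Put $c_0=c_1^2$. For every integer $g$ with $|g|\le s$,
$$\Pr[P-P'=-g]\ge\sum_{a:\,|a-\mu|\le s}\Pr[P=a]\,\Pr[P'=a+g]\ge\frac{c_0}{s}.$$

Thus at least $m^2/2$ of the inner products vanish independently, each with probability at least $c_0/s$. Since $m\ge s^2\log m$, the conditional probability of $\mathcal B$ is at most
$$\exp\left(-\frac{c_0m^2}{2s}\right)\le m^{-c_0sm/2}. \tag{4}$$

**Conclusion.** By (3) and (4), the probability in the lemma is at most
$$4^m\cdot3\sqrt D\,\bigl(e\,m^{-sm/2}+m^{-c_0sm/2}\bigr)\le m^{-c_0sm/4}\le D^{-c_0sm/68}$$
for large $m$. Take $\gamma=c_0/136$. ∎

*Proof of Theorem 2.* For $k$ below any fixed constant, the coordinate axes suffice if $c$ is small enough. So assume that $k$ is large, and apply Lemma 7 with $m=\lfloor k/2\rfloor$.

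Since $d\ge k^{17}\ge D$, the integer $N=\lfloor\log_D d\rfloor$ is positive, and $\sqrt d\le D^N\le d$. Put
$$n=\left\lfloor\tfrac12D^{\gamma sNN^{0}}\right\rfloor=\left\lfloor\tfrac12D^{\gamma sN}\right\rfloor.$$
Choose independent vectors $v_1,\dots,v_n\in\mathbb R^{D^N}\subseteq\mathbb R^d$, each a tensor product of $N$ independent samples from $\nu$. All of them are nonzero.

Call a sequence of $2m$ distinct indices $(a_1,\dots,a_m,b_1,\dots,b_m)$ *bad* if $\langle v_{a_i},v_{b_j}\rangle\ne0$ for all $i,j$. By (1), this requires the event of Lemma 7 to occur in each of the $N$ tensor factors. The expected number of bad sequences is therefore at most
$$n^{2m}D^{-2\gamma smN}<1.$$
Fix an outcome with no bad sequence.

No line contains $2m$ of the vectors, since they would form a bad sequence. So, for large $k$, the number of distinct lines they span is at least
$$\frac n{2m}\ge\frac{d^{\gamma s/2}}{8m}\ge d^{\gamma s/4}\ge d^{\,c\sqrt{k/\log k}}.$$
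Any two $k$-element sets $X,Y$ of these lines contain disjoint $m$-element subsets $X'\subseteq X$ and $Y'\subseteq Y$. As there is no bad sequence, some line of $X'$ is orthogonal to some line of $Y'$. Taking $X=Y$ gives the bound on $\alpha(d,k)$. ∎

*Proof of Corollary 3.* We use the following fact from Lovász [13]. If unit vectors are assigned to the vertices of a graph so that adjacent vertices get orthogonal vectors, then $\vartheta$ is at least the largest eigenvalue of their Gram matrix.

Put $t=c\sqrt{k/\log k}$ and $d=\lceil n^{1/t}\rceil$. For large $n$, Theorem 2 supplies $n$ lines in $\mathbb R^d$, any $k$ of which include an orthogonal pair. Join two lines when they are orthogonal. The resulting graph has no independent set of size $k$. Choose a unit vector on each line. Their Gram matrix has trace $n$ and rank at most $d$, so $\vartheta\ge n/d\ge\frac12n^{1-1/t}$. ∎

## 4. Proof of Theorem 4

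Let $h_1,\dots,h_m\in\{\pm1\}^m$ be the rows of a Hadamard matrix. In $\mathbb R^m\times\mathbb R$, consider the two cross-polytopes
$$X=\left\{\left(\pm\frac{e_i}{\sqrt2},\,0\right):i\in[m]\right\},\qquad Y=\left\{\left(\pm\frac{h_j}{\sqrt{2m}},\,m^{-1/4}\right):j\in[m]\right\}.$$
Two distinct vertices of the same cross-polytope are at distance $1$ unless they are opposite.

For $(x,0)\in X$ and $(y,m^{-1/4})\in Y$, we have $2\langle x,y\rangle=\pm m^{-1/2}$. Their squared distance is
$$1-2\langle x,y\rangle+m^{-1/2},$$
which equals $1$ exactly when $\langle x,y\rangle>0$. So every vertex of either cross-polytope is at distance $1$ from one member of each opposite pair of the other.

Among any three points of $X\cup Y$, two lie in the same cross-polytope. If these two are not at distance $1$, they are opposite. The third point, whichever cross-polytope it lies in, is then at distance $1$ from at least one of them. Hence $f(m+1,2)\ge4m$.

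Paley [14] constructed Hadamard matrices of order $q+1$ for all primes $q\equiv3\pmod4$. By the prime number theorem for arithmetic progressions, there is such an order $m\le d-1$ with $m=(1-o(1))d$. ∎

For $m=4$ this is the $16$-point set of Larman and Rogers [11]. For $m=8$ it gives $f(9,2)\ge32$, where the bound in [3] is $24$.

## 5. Proof of Proposition 5

In this section the constants implied by $\lesssim$ depend only on $k$. We need an approximate form of the Alon–Kahale bound [1].

**Lemma 8.** *Let $\Gamma$ be a $K_{k+1}$-free graph on $[n]$, and let $\varepsilon\ge0$. Suppose that $\|v_i\|^2\le2$ for all $i$, and that $|\langle v_i,v_j\rangle|\le\varepsilon$ for all distinct non-adjacent $i,j$. Then the largest eigenvalue of the Gram matrix of $v_1,\dots,v_n$ is $\lesssim n^{1-2/(k+1)}+n\varepsilon$.*

*Proof.* For $S\subseteq[n]$, let $\lambda(S)=\|\sum_{i\in S}v_iv_i^{\mathsf T}\|$. This is the largest eigenvalue of the Gram matrix of $S$. It is subadditive in $S$, and it is at most the largest absolute row sum of that Gram matrix. The row-sum bound proves the case $k=1$.

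For $k\ge2$ we use induction. Put $\Delta=\lceil n^{k/(k+1)}\rceil$. While some remaining vertex has at least $\Delta$ remaining neighbours, remove $\Delta$ of those neighbours. Each removed set is $K_k$-free, so together these sets contribute
$$\lesssim\frac n\Delta\bigl(\Delta^{1-2/k}+\Delta\varepsilon\bigr)\le n^{1-2/(k+1)}+n\varepsilon.$$

In the remaining graph, the neighbourhood $S$ of a vertex $i$ is $K_k$-free and has fewer than $\Delta$ vertices. By Cauchy–Schwarz and induction,
$$\sum_{j\in S}|\langle v_i,v_j\rangle|\le\sqrt{2\Delta\lambda(S)}\lesssim\Delta^{1-1/k}+\Delta\sqrt\varepsilon\lesssim n^{1-2/(k+1)}+n\varepsilon.$$
The last step uses $\Delta^2\varepsilon\le4\,n^{1-2/(k+1)}\cdot n\varepsilon$. The row-sum bound now handles the remaining vertices. ∎

*Proof of Proposition 5.* We use induction on $k$, starting from $f(d,1)=d+1$. Let $k\ge2$, and put $\Delta=f(d,k-1)\lesssim d^{(k+1)/3}$.

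Take an admissible set $v_1,\dots,v_n$. Scale it so that the distinguished distance is $\sqrt2$, and translate it so that $\sum_i v_i=0$. Let $\Gamma$ join the pairs that are not at distance $\sqrt2$. Each neighbourhood $N(i)$ is $K_k$-free, so it has at most $\Delta$ vertices. We may assume that $n\ge12\Delta$.

Write $\|v_i\|^2=1+\rho_i$. Let $\bar\rho$ be the mean of the $\rho_i$, and put $\varepsilon=\max_i|\rho_i|$. For distinct non-adjacent $i,j$ we have $\langle v_i,v_j\rangle=(\rho_i+\rho_j)/2$. Therefore
$$0=\sum_j\langle v_i,v_j\rangle=\frac n2(\rho_i+\bar\rho)+E_i,\qquad E_i=1+\sum_{j\in N(i)}\Bigl(\langle v_i,v_j\rangle-\frac{\rho_i+\rho_j}2\Bigr).$$
Averaging over $i$ gives $n\bar\rho=-\bar E$, where $\bar E$ is the mean of the $E_i$. So $n\rho_i=\bar E-2E_i$, and
$$n\varepsilon\le3\Bigl(1+\Delta\varepsilon+\max_i\sum_{j\in N(i)}|\langle v_i,v_j\rangle|\Bigr). \tag{5}$$
The right-hand side is at most $6\Delta(1+\varepsilon)$, so $\varepsilon\le1$.

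Lemma 8, applied to $N(i)$, now gives
$$\sum_{j\in N(i)}\langle v_i,v_j\rangle^2\lesssim R:=\Delta^{1-2/k}+\Delta\varepsilon.$$
With (5) and Cauchy–Schwarz, this yields $n\varepsilon\lesssim\sqrt{\Delta R}$. In particular, $n\varepsilon^2\lesssim R$.

The Gram matrix $G$ of the whole set satisfies
$$\operatorname{tr}G=\frac1{2n}\sum_{i,j}\|v_i-v_j\|^2\ge n-1-\Delta\ge\frac n2,\qquad\operatorname{tr}G^2\lesssim n(R+n\varepsilon^2)\lesssim nR.$$
Since $G$ has rank at most $d$, we have $(\operatorname{tr}G)^2\le d\operatorname{tr}G^2$. Hence $n\lesssim dR$.

If $R\le2\Delta^{1-2/k}$, then $n\lesssim d\Delta^{1-2/k}\lesssim d^{(k+2)/3}$. Otherwise $R\le2\Delta\varepsilon$. Then $n\varepsilon\lesssim\Delta\sqrt\varepsilon$, so $\varepsilon\lesssim\Delta^2/n^2$ and $n\lesssim d\Delta^3/n^2$. This gives $n\lesssim\Delta d^{1/3}\lesssim d^{(k+2)/3}$. ∎

## 6. What remains open

For large $k$, the exponents of $\alpha(d,k)$ and $f(d,k)$ now lie between $\Omega(\sqrt{k/\log k})$ and $O(k)$. For $k=3$, the exponent of $\alpha(d,3)$ is greater than $1$ and at most $4/3$. We have not tried to optimize the constant in Theorem 1.

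There is a concrete obstacle to improving the bound $f(d,2)=O(d^{4/3})$. A strongly regular graph with parameters
$$\bigl(r^2(r+3)^2,\;r^3+3r^2+r,\;0,\;r^2+r\bigr)$$
is triangle-free. Projecting onto the eigenspace of its least eigenvalue realizes it as a two-distance set in dimension $d=r^3+3r^2+r$. After scaling, this is an almost-equidistant set of $(1+o(1))d^{4/3}$ points. The case $r=2$ is the Higman–Sims graph, which gives $f(22,2)\ge100$. Any proof that $f(d,2)=o(d^{4/3})$ would therefore exclude these graphs for all large $r$. To our knowledge, that is itself an open problem.
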